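# Warnaar's bijection is complete for colored partition identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sandon and Zanello used Warnaar's bijection to reduce a large family of colored partition identities to lattice counting problems, which they then solved in individual cases. We prove that every true identity in their family, and in a larger one, has a bijective proof built from Warnaar's bijection, and that an algorithm finds it. The key result is that Weierstrass's three-term relation generates, over ℤ, all linear relations among q-products with even periodic exponents. We also give a direct bijection for the identity modulo 23, which they left open, and we prove that 3, 5, 7, 11 and 23 are the only degrees of partition identities of Schröter–Russell–Ramanujan type.

## 1. Introduction

A *colored set* $S$ contains $s(n)$ copies of each positive integer $n$. Call it *symmetric* if $s$ extends to an even periodic function on $\mathbb Z$. Let $\mathcal D_S(N)$ be the set of partitions of $N$ into distinct elements of $S$, and let $D_S(N)$ be its size. For each set we may also choose to require an odd number of parts. We study identities

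$$a\,D_S(N)=b\,D_T(N-m)\qquad\text{for all }N\ge N_0, \tag{1}$$

where $S,T$ are symmetric and $a,b$ are positive integers.

### Previous results

Berndt [2] proved five identities of this form analytically. They come from modular equations of degrees 3, 5, 7, 11 and 23 due to Schröter, Russell and Ramanujan. Building on Warnaar [14], Kim [8] gave bijections for degrees 3 and 7.

The main theorem of Sandon and Zanello [10, Theorem 2.3] concerns sets $S$ and $T$ made of the classes $\pm A_i$ and $\pm B_i$ modulo $C_i$. It shows that (1), with a specified power of 2 as $b/a$, is equivalent to an equality between two counts of tuples of integers and partitions. It does not supply a bijection between those tuples.

They found such bijections for degrees 5 and 11, and for further individual identities in [11]. They left degree 23 open [10, Conjecture 3.14] and described the five modular equations as conjecturally unique.

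The thirty identities conjectured in [11] were proved by Berndt and Zhou using modular equations and theta functions (see [3]). Kim [9] generalized the equations of degrees 5, 11 and 23 and derived further partition identities. Bartholdi [1] recently developed algebraic certificates for partition identities described by automata. These are not bijections, and his search for them need not succeed. I know of no earlier bijection for degree 23, no general construction of bijections for (1), and no proof of uniqueness.

### New results

Write $(x;p)=\prod_{n\ge0}(1-xp^n)$ and $\theta(x;p)=(x;p)(p/x;p)$. Let $\mathcal G$ be the multiplicative group of series

$$f=q^k\prod_{n\ge1}(1-q^n)^{c(n)},\qquad k\in\mathbb Z,\quad c:\mathbb Z\to\mathbb Z\text{ even and periodic}. \tag{2}$$

The series $f$ determines $k$ and $c$. The group ring $\mathbb Z[\mathcal G]$ consists of *formal* sums of such products. Let $\operatorname{ev}:\mathbb Z[\mathcal G]\to\mathbb Z((q))$ be the homomorphism that carries out the summation.

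Each $\theta(\pm q^j;q^L)$ is an integer multiple of an element of $\mathcal G$, so we regard it as an element of $\mathbb Z[\mathcal G]$. For $p=q^L$ with $L\ge1$, put $\langle x,y\rangle=x^{-1}\theta(xy;p)\theta(x/y;p)$. A *Weierstrass element* is

$$W=\langle x_1,x_2\rangle\langle x_3,x_4\rangle-\langle x_1,x_3\rangle\langle x_2,x_4\rangle+\langle x_1,x_4\rangle\langle x_2,x_3\rangle,\qquad x_i\in\pm q^{\mathbb Z}.$$

Let $I$ be the ideal generated by all Weierstrass elements. A *certificate* for $r\in\mathbb Z[\mathcal G]$ is a finite expression $r=\sum_j\pm g_jW_j$ with $g_j\in\mathcal G$ and $W_j$ Weierstrass elements. Checking a certificate only requires comparing finitely many pairs $(k,c)$.

**Theorem 1.** *We have $\ker(\operatorname{ev})=I$. There is an algorithm that decides whether $\operatorname{ev}(r)=0$ and, if so, outputs a certificate for $r$.*

**Theorem 2.** *There is an algorithm that decides whether a given identity (1) is true. If it is, the algorithm outputs one finite construction which, for every $N\ge N_0$, gives a bijection between $a$ copies of $\mathcal D_S(N)$ and $b$ copies of $\mathcal D_T(N-m)$. The construction uses only Warnaar's bijection, the elementary moves of §2, and the Garsia–Milne involution principle.*

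Thus the two equivalent conditions of [10, Theorem 2.3] are equivalent to a third: the identity has a bijective proof of this specific form. This covers all thirty identities conjectured in [11]. Each construction is a proof in its own right, since verifying it uses neither modular forms nor prior knowledge that the two sets have equal size.

The certificates may be very large, and I do not list them for individual identities. For degree 23 there is a short direct construction.

**Theorem 3.** *For odd $N\ge3$, the map of §5 is a bijection from partitions of $N$ into distinct odd parts to partitions of $N-3$ into distinct even parts, where on both sides multiples of 23 have two colors. It does not use the involution principle.*

Composing it with [10, Lemma 2.2] gives the bijection requested in [10, Conjecture 3.14].

To make the uniqueness question precise, let $\mathbf d=(d_1,\dots,d_k)$ be a multiset of positive integers with greatest common divisor 1. For each $i$, put one copy of the positive odd multiples of $d_i$ in $S$ and one copy of the positive even multiples of $d_i$ in $T$. Require an odd number of parts for $S$ only.

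**Theorem 4.** *There exist a constant $K$ and an integer $m$ with $D_S(N)=K\,D_T(N-m)$ for all large $N$ if and only if $\mathbf d$ is one of*

$$1^8,\quad 1^23^2,\quad 1\cdot7,\qquad 1^{24},\quad 1^63^6,\quad 1^45^4,\quad 1^37^3,\quad 1^211^2,\quad 1\cdot3\cdot5\cdot15,\quad 1\cdot23,$$

*where exponents denote multiplicities. In particular, $\mathbf d=1^in^j$ with $i,j\ge1$ and $n\ge2$ forces $n\in\{3,5,7,11,23\}$.*

The ten identities themselves follow from known results. What is new is that there are no others.

## 2. From certificates to bijections

We use the following bijection of Warnaar [14], which extends one of Wright; see [10, Lemma 2.1].

**(W)** Pairs $(\alpha,\beta)$, where $\alpha$ has distinct nonnegative parts and $\beta$ has distinct positive parts, correspond bijectively to pairs $(d,\mu)$ of an integer and a partition. Under this correspondence $d=\ell(\alpha)-\ell(\beta)$ and $|\alpha|+|\beta|=\binom d2+|\mu|$.

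A *signed set* is a set whose elements have a sign and an integer weight, with finitely many elements below any given weight. Write $-X$ for $X$ with its signs reversed. Write $X\sim Y$ when we have constructed a weight-preserving, sign-reversing involution without fixed points on $X\sqcup(-Y)$.

This relation respects disjoint unions and products. It is transitive by the involution principle [6]: given $X\sim Y\sim Z$, apply the two involutions alternately until the path leaves $Y$.

For $f$ as in (2), let $X(f)$ be the following signed set of colored partitions. The part $n$ has $|c(n)|$ colors. If $c(n)>0$, each color of $n$ is used at most once and contributes a sign $-1$. If $c(n)<0$, each color may be repeated and contributes no sign. The weight is $k$ plus the sum of the parts. For $r=\sum n_ff$, let $X(r)$ consist of $|n_f|$ copies of $\operatorname{sgn}(n_f)X(f)$ for each $f$. Clearly $X(r+r')\sim X(r)\sqcup X(r')$.

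We need two standard moves.

* To realize $(1-y)\cdot\frac1{1-y}=1$, pair a signed color with a repeatable color of the same part. If the signed part is present, give it the repeatable color. Otherwise give one repeatable part, if there is one, the signed color.
* To realize $(1+y)(1-y)=1-y^2$, pair an unsigned and a signed nonrepeatable color of the same part. If exactly one is present, switch its color. If both are present, regard them as one signed part of twice the size.

For infinitely many pairs of colors, act on the first pair where a color changes. The first move gives $X(f)\times X(g)\sim X(fg)$. Together the moves realize $1+y=(1-y^2)/(1-y)$. Hence the set of all partitions into distinct elements of $S$ is $\sim X\big(\prod(1+q^n)^{s(n)}\big)$.

The next lemma is a bijective reading of a classical proof of Weierstrass's relation (compare [7, §3.3]).

**Lemma 5.** *For every Weierstrass element, $X(W)\sim\emptyset$. In particular $I\subseteq\ker(\operatorname{ev})$.*

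*Proof.* By (W),

$$\theta(x;p)=\sum_{\alpha,\beta}(-x)^{\ell(\alpha)-\ell(\beta)}p^{|\alpha|+|\beta|}=\sum_{d,\mu}(-x)^dp^{\binom d2+|\mu|}.$$

For $x=\pm q^j$ and $p=q^L$, the terms of the first sum form a signed set that is $\sim X(\theta(x;p))$ by the moves above. The finitely many factors $1\pm q^n$ with $n\le0$ need only be relabeled: $1\pm q^n=\pm q^n(1\pm q^{-n})$, and $1\pm1$ is $2$ or $0$.

Apply this to the two factors of $\langle x,y\rangle$, with indices $d$ and $d'$. Put $i=d+d'-1$ and $j=d-d'$. We obtain, term by term,

$$\langle x,y\rangle=\sum_{i+j\text{ odd}}\ \sum_{\mu,\mu'}(-1)^jx^iy^jp^{(i^2+j^2-1)/4+|\mu|+|\mu'|}.$$

Each of the three summands of $W$ is therefore a sum over tuples $(i_1,\dots,i_4;\mu_1,\dots,\mu_4)$. A tuple contributes

$$x_1^{i_1}x_2^{i_2}x_3^{i_3}x_4^{i_4}\,p^{(\sum i_h^2-2)/4+\sum|\mu_h|}$$

multiplied by $(-1)^{i_2+i_4}$, $-(-1)^{i_3+i_4}$ or $(-1)^{i_3+i_4}$, in the first, second or third summand respectively.

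A tuple occurs only if exactly two of the $i_h$ are odd, and then it occurs in exactly two summands. If these are the first and second, then $i_2\equiv i_3\pmod2$. If they are the first and third, then $i_2\not\equiv i_3\pmod 2$. In these two cases, and visibly in the remaining one, the two signs are opposite. Moving each tuple to its other summand is the required involution. ∎

**Proof of Theorem 2, assuming Theorem 1.** If an odd number of parts is required, put

$$R_S=\prod(1+q^n)^{s(n)}-\prod(1-q^n)^{s(n)}\in\mathbb Z[\mathcal G].$$

Otherwise put $R_S=2\prod(1+q^n)^{s(n)}$. In both cases $X(R_S)\sim\{0,1\}\times\bigsqcup_N\mathcal D_S(N)$. Define $R_T$ likewise.

Let $E$ be the Laurent polynomial formed by the terms of degree less than $N_0$ in $\operatorname{ev}(aR_S-bq^mR_T)$. Then (1) holds if and only if $r=aR_S-bq^mR_T-E$ lies in $\ker(\operatorname{ev})$. Theorem 1 decides this and supplies a certificate. By Lemma 5,

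$$X(r)\sim\bigsqcup_j\pm X(g_j)\times X(W_j)\sim\emptyset.$$

In weight $N\ge N_0$ this gives a bijection $\{0,1\}\times U\to\{0,1\}\times V$, where $U$ consists of $a$ copies of $\mathcal D_S(N)$ and $V$ of $b$ copies of $\mathcal D_T(N-m)$.

Our last move is the usual division by two. The bijection defines a 2-regular bipartite multigraph on $U\sqcup V$. In each cycle, take the lexicographically least $u\in U$ and keep alternate edges, starting with the edge of $(0,u)$. The retained edges form a bijection $U\to V$. ∎

## 3. Relations are homogeneous

Let $B_2(x)=x^2-x+\frac16$. For $f$ as in (2), with $M$ a period of $c$, put

$$w(f)=\frac{c(0)}2,\qquad \delta(f)=k-\frac M4\sum_{a=0}^{M-1}c(a)B_2(a/M).$$

The multiplication formula for $B_2$ shows that $\delta$ does not depend on $M$. Both $w$ and $\delta$ are homomorphisms. We extend them to nonzero multiples of $f$ by ignoring the coefficient.

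For fixed $M$ write $[a]=\theta(q^a;q^M)$. Then $[M-a]=[a]$ and $[a+M]=-q^{-a}[a]$, and $[a]=0$ exactly when $M\mid a$. We have

$$\delta\big((q^d;q^d)\big)=-\frac d{24},\qquad \delta([a])=-\frac{a^2}{2M}+\frac a2-\frac M{12}\quad(M\nmid a). \tag{3}$$

If $M/2$ is a period of $c$, then

$$f=q^k(q;q)^{c(0)}\prod_{0<a<M/2}[a]^{c(a)-c(0)}. \tag{4}$$

**Lemma 6.** *Write $r\in\mathbb Z[\mathcal G]$ as $\sum r_{w,\delta}$ by grouping its terms according to $(w,\delta)$. If $\operatorname{ev}(r)=0$, then $\operatorname{ev}(r_{w,\delta})=0$ for every $(w,\delta)$.*

*Proof.* Choose $M$ so that (4) applies to all terms. For $\operatorname{Im}\tau>0$ put $q=e^{2\pi i\tau}$, $\tilde q=e^{-2\pi i/(M\tau)}$ and $\zeta=e^{2\pi i/M}$. The classical transformations of Dedekind and Jacobi state that

$$q^{1/24}(q;q)=(-i\tau)^{-1/2}\,\tilde q^{M/24}(\tilde q^M;\tilde q^M),$$

$$q^{-\delta([a])}[a]=2\sin(\pi a/M)\,\tilde q^{1/12}(\zeta^a\tilde q;\tilde q)(\zeta^{-a}\tilde q;\tilde q).$$

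Hence $\operatorname{ev}(r_{w,\delta})=(-i\tau)^{-w}e^{2\pi i\delta\tau}h_{w,\delta}(-1/\tau)$, where $h_{w,\delta}$ has period $24M$.

Fix $z$ with $\operatorname{Im}z>0$, and put $\tau_n=-1/(z+24Mn)$. The function

$$t\longmapsto\sum_{w,\delta}h_{w,\delta}(z)\,t^{-2w}e^{-2\pi\delta t^2}$$

is meromorphic on $\mathbb C$. It vanishes at the points $t=(-i\tau_n)^{1/2}$, which tend to $0$, so it vanishes identically. The functions $t^{-2w}e^{-2\pi\delta t^2}$ are linearly independent, since they have different orders of growth as $t\to+\infty$. Thus every $h_{w,\delta}(z)$ is zero. ∎

## 4. Proof of Theorem 1

The idea is to rewrite a relation, modulo $I$, as a polynomial in two variables that vanishes on the modular curve $Y_1(M)$. The use of quartic theta relations as equations for modular curves goes back to Klein and Vélu [13]. We use Ward's elliptic divisibility sequences [15]. Step 3 below is a variant of Streng's comparison of division polynomials with Siegel functions [12].

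### 4.1. Division polynomials

Consider the curve

$$E_{B,C}:\ Y^2+(1-C)XY-BY=X^3-BX^2.$$

Its discriminant is $B^3\Delta$, where

$$\Delta=16B^2+(1-20C-8C^2)B+C(C-1)^3.$$

Let $\Psi_n\in\mathbb Z[B,C]$ be its $n$th division polynomial evaluated at $(0,0)$. We use the following facts from [12, §2.1 and Proposition 3.1].

**(T1)** We have $\Psi_1=1$, $\Psi_2=-B$, $\Psi_3=-B^3$, $\Psi_4=CB^5$, and

$$\Psi_{a+b}\Psi_{a-b}=\Psi_{a+1}\Psi_{a-1}\Psi_b^2-\Psi_{b+1}\Psi_{b-1}\Psi_a^2\qquad(a>b\ge2). \tag{5}$$

**(T2)** If $(B,C)\in\mathbb C^2$ and $B\Delta\ne0$, then the order of $(0,0)$ divides $n$ if and only if $\Psi_n(B,C)=0$.

**(T3)** If moreover $(E_{B,C},(0,0))\cong(\mathbb C^*/p^{\mathbb Z},x)$ with $0<|p|<1$, then

$$\Psi_n(B,C)=x^{\binom n2}\left(\frac{\theta(x;p)^2\,\theta(x^3;p)}{\theta(x^2;p)^3}\right)^{n^2-1}\frac{\theta(x^n;p)}{\theta(x;p)}.$$

In [12], (T3) is written with Weierstrass's $\sigma$-function. Substituting the product expansion of $\sigma$ gives the form above.

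The cases $a-b=1$ and $a-b=2$ of (5) determine a sequence from its first four terms when the first two are units. This gives:

**(U)** If a sequence $Y_n$ in a commutative ring satisfies (5), with $Y_1=1$, $Y_2$ a unit and $Y_3=Y_2^3$, then $Y_n=\Psi_n(-Y_2,-Y_4/Y_2^5)$ for all $n\ge1$.

**Lemma 7.** *For $M\ge1$, the coefficients of $\Psi_M$ have greatest common divisor 1, and $\Psi_M$ is coprime to $\Delta$ in $\mathbb C[B,C]$.*

*Proof.* Suppose that nonzero elements $y_n$ $(n\ge1)$ of a field satisfy $y_{a+b}y_{a-b}=y_a^2-y_b^2$ for $a>b$. Then

$$Y_n=(y_1^2y_3/y_2^3)^{n^2-1}\,y_n/y_1$$

satisfies the hypotheses of (U). Taking $y_n=z^n-z^{-n}$ in $\mathbb F_\ell(z)$ shows that $\Psi_M\not\equiv0\pmod\ell$ for every prime $\ell$.

Taking $y_n=n$ in $\mathbb Q$ shows that $\Psi_M(-27/256,-1/8)\ne0$, whereas $\Delta(-27/256,-1/8)=0$. Finally, $\Delta$ is irreducible, because its discriminant as a quadratic in $B$ is the nonsquare $(8C+1)^3$. ∎

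### 4.2. The reduction

Suppose $\operatorname{ev}(r)=0$. We show that $r\in I$. By Lemma 5 we may change $r$ modulo $I$, and we may also multiply it by units.

**Step 1: normalization.** By Lemma 6, assume that all terms of $r$ have the same $(w,\delta)$. After dividing by an element of $\mathcal G$, assume $w=\delta=0$. Let $M_0$ be a common period of the exponent functions, and set $M=24M_0$.

Let $\mathcal K$ be the group of finite products

$$h=\pm q^k\prod_{a>0,\ M\nmid a}[a]^{m_a}\qquad\text{with }\delta(h)=0.$$

Put $\deg h=\sum m_a$. This is well defined, since it equals $\frac12\sum_{a=0}^{M-1}c(a)$. Let $\mathcal H$ be the subgroup of degree zero. By (4) and the choice of $M$, every product occurring in $r$ lies in $\mathcal K$ and has degree divisible by 12.

**Step 2: reduction to degree zero.** Take $p=q^{M/2}$ and $(x_1,x_2,x_3,x_4)=(q^3,q^2,-q,-1)$. The resulting Weierstrass element is $t_1-t_2+t_3$, where

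$$t_1=-q^{-4}\theta(q^5;p)\theta(q;p)^3,\quad t_2=q^{-5}\theta(-q^4;p)\theta(-q^2;p)^3,\quad t_3=q^{-5}\theta(-q;p)\theta(-q^3;p)^3.$$

These three terms are nonzero, so by Lemma 6 they have the same $\delta$. For $1\le j\le5$,

$$\theta(q^j;p)=[j]\,[j+M/2],\qquad \theta(-q^j;p)=\frac{[2j]}{[j]\,[j+M/2]}.$$

Therefore $u=t_1/t_2$ lies in $\mathcal K$ and has degree 12, while $v=t_3/t_2$ lies in $\mathcal H$. Moreover $u\equiv1-v\pmod I$.

Every product in $r$ has the form $u^jh$ with $h\in\mathcal H$. Multiply $r$ by a power of $u$ so that all $j\ge0$, and replace $u$ by $1-v$. We may now assume that $r$ is an integer combination of elements of $\mathcal H$.

**Step 3: generators for $\mathcal H$.** Put

$$\nu=\frac{[1]^2[3]}{[2]^3},\qquad P_n=q^{\binom n2}\nu^{n^2-1}\frac{[n]}{[1]}\quad(n\ge1).$$

Then $P_1=1$, $P_3=P_2^3$ and $P_M=0$. By (3), $P_n\in\mathcal H$ whenever $M\nmid n$. We claim that these elements, together with $-1$, generate $\mathcal H$.

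Let $h=\pm q^k\prod[a]^{m_a}\in\mathcal H$. Since $\sum m_a=0$, the equation $\delta(h)=0$ reads

$$\sum m_aa^2=M\Big(2k+\sum m_aa\Big).$$

The left side is therefore even. So $\sum m_aa$ is even, and $2M$ divides $\sum m_aa^2$.

We may change the representation of $h$ using $[M+1]/[1]=-q^{-1}$ and $[M-1]/[1]=1$. This preserves $\sum m_a$ and changes $\sum m_aa^2$ by arbitrary multiples of $M(M+2)$ and $M(M-2)$. Since $4\mid M$, their greatest common divisor is $2M$. So we can arrange that $\sum m_aa^2=0$.

Then $\prod P_a^{m_a}=\pm q^jh$ for some $j$, and applying $\delta$ gives $j=0$. This proves the claim.

**Step 4: reduction to two variables.** With $p=q^M$ we have

$$P_{a+b}P_{a-b}=(q\nu^2)^{a^2+b^2}(\nu[1])^{-2}\langle q^a,q^b\rangle\qquad(a>b\ge0).$$

Hence, for $a>b\ge2$, the Weierstrass element with arguments $(q^a,q^b,q,1)$ is a unit times

$$P_{a+b}P_{a-b}-P_{a+1}P_{a-1}P_b^2+P_{b+1}P_{b-1}P_a^2.$$

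So the $P_n$ satisfy (5) in $\mathbb Z[\mathcal G]/I$. Put $B_0=-P_2$ and $C_0=-P_4/P_2^5$. By (U),

$$P_n\equiv\Psi_n(B_0,C_0)\pmod I. \tag{6}$$

By Step 3, after multiplication by a unit, $r$ is a polynomial in the $P_n$. Thus $r\equiv G(B_0,C_0)\pmod I$ for some $G\in\mathbb Z[B,C]$. Since $\operatorname{ev}(r)=0$, we have $G(B_0(q),C_0(q))=0$ for all complex $q$ with $0<|q|<1$.

**Step 5: division.** Put $\Pi=\Psi_2\Psi_3\cdots\Psi_{M-1}$, and let $e$ be the total degree of $\Psi_M$. We claim that

$$\Psi_M\ \text{ divides }\ G\,\Pi^e\ \text{ in }\mathbb Z[B,C]. \tag{7}$$

Let $F\in\mathbb C[B,C]$ be an irreducible factor of $\Psi_M$ that does not divide $\Pi$. By Lemma 7 and the fact that $B\mid\Pi$, all but finitely many points of the curve $F=0$ satisfy $B\Delta\Pi\neq0$.

At such a point, $(0,0)$ has exact order $M$ by (T2). A complex elliptic curve with a point of order $M$ is isomorphic to $(\mathbb C/(\mathbb Z+M\tau\mathbb Z),\tau)$ for some $\tau$ in the upper half-plane. Equivalently, it is isomorphic to $(\mathbb C^*/q_0^{M\mathbb Z},q_0)$ with $0<|q_0|<1$. By (T3) for $n=2$ and $n=4$, our point is $(B_0(q_0),C_0(q_0))$. So $G$ vanishes there, and it follows that $F\mid G$.

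Now fix one such point, keep $p=q_0^M$ fixed, and let $x$ vary near $q_0$. The pair $(\mathbb C^*/p^{\mathbb Z},x)$ has a unique normal form $E_{B(x),C(x)}$ [12, Lemma 2.1]. By (T3), the functions $B(x)$ and $C(x)$ are holomorphic. Also by (T3), $\Psi_M(B(x),C(x))$ is a nonvanishing holomorphic function times $\theta(x^M;p)$. It therefore has a simple zero at $x=q_0$, so $F^2\nmid\Psi_M$.

All other irreducible factors of $\Psi_M$ divide $\Pi$ and have multiplicity at most $e$. Hence (7) holds over $\mathbb C$, and therefore over $\mathbb Q$. By Lemma 7 and Gauss's lemma, it holds over $\mathbb Z$.

Finally, substitute $(B_0,C_0)$ in (7). By (6), $\Psi_M(B_0,C_0)\equiv P_M=0$, while $\Pi(B_0,C_0)\equiv P_2\cdots P_{M-1}$ is a unit modulo $I$. Thus $G(B_0,C_0)\in I$, and so $r\in I$.

**The algorithm.** The manipulations in Steps 1–4 are explicit and can be applied to each homogeneous component of an arbitrary $r$. We have shown that $\operatorname{ev}(r)=0$ if and only if (7) holds for every component, and polynomial division decides this. Recording the multiples of Weierstrass elements used in Steps 2, 4 and 5 gives the certificate. ∎

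## 5. A direct bijection modulo 23

Fix an odd $N\ge3$. The two sets in Theorem 3 can be described as follows.

* $\mathcal A$ is the set of pairs $(\lambda,\lambda')$ of partitions into distinct odd parts with $|\lambda|+23|\lambda'|=N$.
* $\mathcal B$ is the set of pairs $(\kappa,\kappa')$ of partitions into distinct even parts with $|\kappa|+23|\kappa'|=N-3$.

The formulation in [10] involves a lattice of rank 12. We encode both sets in a lattice of rank 2, where a reflection argument like that of [10, Lemma 3.12] applies.

### Encoding

Let $\lambda$ have distinct odd parts. Write its parts as $4\alpha_h+1$ and $4\beta_h-1$, apply (W), and put $x=1-4d$. This gives a bijection $\lambda\leftrightarrow(x,\mu)$, where $x\equiv1\pmod4$, $\mu$ is an arbitrary partition, and

$$|\lambda|=\frac{x^2-1}8+4|\mu|.$$

Let $\kappa$ have distinct even parts. Halve its parts congruent to $2$ modulo $4$, and encode the result as above by $(x,\mu^\circ)$. Divide its other parts by 4 to get a partition $\rho$ into distinct parts. Put $\mu=\mu^\circ\cup\mu^\circ\cup\rho$. Every partition arises uniquely in this way, so we have a bijection $\kappa\leftrightarrow(x,\mu)$ with

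$$|\kappa|=\frac{x^2-1}4+4|\mu|.$$

Encode the second partition of each pair by $(y,\mu')$, and put $u=(x-y)/4$. The pairs $(x,y)$ with $x\equiv y\equiv1\pmod4$ correspond bijectively to the classes $\pm(u,y)$ with $u\in\mathbb Z$ and $y$ odd. For the form $R(u,y)=2u^2+uy+3y^2$, direct expansion gives

$$x^2+23y^2=8R(u,y),\qquad R(b-a,b+a)=2R(a,b),\qquad 12R(a,b)=(a+6b)^2+23a^2. \tag{8}$$

Let $\Omega$ be the set of triples $(\pm(a,b),\mu,\mu')$, with $a,b\in\mathbb Z$, such that

$$2R(a,b)+4|\mu|+92|\mu'|=N+3.$$

Taking $(a,b)=(u,y)$ identifies **$\mathcal B$ with the triples in $\Omega$ having $b$ odd**.

For $\mathcal A$, the size condition is $R(u,y)+4|\mu|+92|\mu'|=N+3$. Since $N$ and $y$ are odd, $u$ is odd. Writing $(u,y)=(b-a,b+a)$ identifies **$\mathcal A$ with the triples in $\Omega$ having $a+b$ odd**.

### The map

Put $\pi_i=i(3i+1)/2$. We use the Bressoud–Zeilberger involution [4] on pairs $(i,\mu)\ne(0,\emptyset)$, with the convention that $\mu_1=0$ when $\mu=\emptyset$:

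* If $\ell(\mu)+3i\ge\mu_1$, delete the first column of $\mu$, add a first row of length $\ell(\mu)+3i-1$, and decrease $i$ by 1.
* Otherwise, delete the first row, add a first column of length $\mu_1-3i-2$, and increase $i$ by 1.

The lengths refer to the original pair. The two operations are mutually inverse and preserve $\pi_i+|\mu|$.

Define a map on $\Omega$ by three cases.

1. If $a$ is even, do nothing.
2. If $a\equiv3\pmod6$, replace $b$ by $-b-a/3$. This negates $a+6b$, so it preserves $R$ by (8).
3. Otherwise, choose the sign of $(a,b)$ so that $a=6j+1$, and put $i=b+j$. By (8), the condition defining $\Omega$ becomes
$$4(\pi_i+|\mu|)+92(\pi_j+|\mu'|)=N-1>0.$$
Apply the involution to $(i,\mu)$ if this pair is not $(0,\emptyset)$, and to $(j,\mu')$ otherwise. Then reset $a=6j+1$ and $b=i-j$.

Each case maps to itself, and the map is an involution. When $a$ is even, the conditions "$a+b$ odd" and "$b$ odd" coincide. When $a$ is odd, they are complementary, and the map changes the parity of $b$. So the map carries $\mathcal A$ bijectively onto $\mathcal B$. This proves Theorem 3. ∎

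**Example.** The partition $(9,5,1)$ of 15 has $(x,y)=(-11,1)$ and $(a,b)=\pm(-2,1)$. Case 1 applies, and decoding gives $(10,2)$. The partition $(5)$ has $(a,b)=(1,0)$ and $\mu=(1)$. Case 3 gives $(a,b)=(1,-1)$ and $\mu=\emptyset$, which decodes to $(2)$.

## 6. Proof of Theorem 4

Put $\sigma=\sum d_i$ and

$$F_\pm=\prod_i(\mp q^{d_i};q^{2d_i}),\qquad H=\prod_i(-q^{2d_i};q^{2d_i}).$$

The generating functions of $D_S$ and $D_T$ are $\frac12(F_+-F_-)$ and $H$.

### The ten identities hold

The case $1^8$ is Jacobi's identity $(-q;q^2)^8-(q;q^2)^8=16q(-q^2;q^2)^8$. The cases $1\cdot7$ and $1^23^2$ are [10, Theorems 3.3 and 3.6].

In the other seven cases, $f(q)=q\prod(q^{d_i};q^{d_i})=\sum a_nq^n$ is a Hecke eigenform of weight $k/2$ and odd level [5]. Its character is trivial except for $1^37^3$ and $1\cdot23$, where it is the Legendre symbol modulo 7 and 23 respectively. In every case its value at 2 is 1. The Hecke relation at 2 is therefore

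$$\tfrac12\big(f(q)+f(-q)\big)+2^{k/2-1}f(q^4)=a_2f(q^2).$$

Dividing by $f(q^2)$ gives $\frac12(F_+-F_-)=-a_2q+2^{k/2-1}q^3H$, as required.

### There are no others

Suppose that $\frac12(F_+-F_-)-Kq^mH$ is a Laurent polynomial. We have $D_S(N)>0$ for every positive odd multiple $N$ of any $d_i$. Hence $K$ is positive and rational. Since $H$ is a series in $q^2$, all $d_i$ have the parity of $m$. Their greatest common divisor is 1, so they are all odd.

By (3), $\delta(F_\pm)=\sigma/24$ and $\delta(q^mH)=m-\sigma/12$, while $\delta(q^j)=j$. Since $H$ is not a monomial, Lemma 6 (after clearing denominators) forces $m=\sigma/8$ and

$$\tfrac12(F_+-F_-)=\varepsilon q^{\sigma/24}+Kq^{\sigma/8}H \tag{9}$$

for a constant $\varepsilon$, which is zero unless $24\mid\sigma$.

Let $q\to1^-$. Then $H\to\infty$, $F_-$ stays bounded, and

$$\frac{(-q;q^2)^2}{(-q^2;q^2)^2}=\frac{\sum_{n\in\mathbb Z}q^{n^2}}{\sum_{n\ge0}q^{n^2+n}}\longrightarrow2.$$

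Dividing (9) by $H$ gives $K=2^{k/2-1}$. Here $k$ is even, because $\sigma$ is even and all $d_i$ are odd.

Let $d$ be the least entry of $\mathbf d$. Comparing lowest terms in (9) shows that either $\varepsilon=0$ and $\sigma=8d$, or $\varepsilon\ne0$ and $\sigma=24d$. Suppose some entry is not divisible by $d$, and let $d'$ be the least such entry. Then $q^{d'}$ occurs on the left of (9), whereas every exponent on the right that is not divisible by $d$ exceeds $2d'$. This is impossible. Therefore $d=1$ and $\sigma\in\{8,24\}$.

Let $r_n$ be the multiplicity of $n$ in $\mathbf d$, and write $r=r_1\ge1$.

**The case $\sigma=8$.** The coefficient of $q$ gives $r=2^{k/2-1}$. Among the candidates $1^8$, $1^53$, $1^23^2$, $1^35$ and $1\cdot7$, this leaves the three listed in the theorem.

**The case $\sigma=24$.** Put $s_n=\sum_{j\mid n}r_j$. The coefficients of $q^3$, $q^5$ and $q^7$ in (9) give

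$$\binom r3+s_3=K,\qquad \binom r5+\binom r2s_3+s_5=Kr, \tag{10}$$

$$\binom r7+\binom r4s_3+\binom r2s_5+r\binom{s_3}2+s_7=K\binom{r+1}2. \tag{11}$$

More generally, for odd $n\ge5$ the coefficient of $q^n$ determines $r_n$ from $K$ and the $r_j$ with $j<n$. So a solution is determined by the pair $(r,r_3)$.

By (10), $\binom r3+r+r_3$ is a power of 2, and we also have $r+3r_3\le24$. Checking $r=1,\dots,24$ leaves fourteen pairs. Seven of them,

$$(1,0),\ (1,1),\ (2,0),\ (3,0),\ (4,0),\ (6,6),\ (24,0),$$

belong to the seven known solutions. The other seven are excluded below, with $K$ and $r_5$ computed from (10).

| $(r,r_3)$ | $K$ | $r_5$ | Contradiction |
|---|---|---|---|
| $(1,3)$ | 4 | 3 | $\sigma>24$ |
| $(1,7)$ | 8 | 7 | $\sigma>24$ |
| $(2,6)$ | 8 | 6 | $\sigma>24$ |
| $(5,1)$ | 16 | 14 | $\sigma>24$ |
| $(8,0)$ | 64 | 224 | $\sigma>24$ |
| $(2,2)$ | 4 | 2 | $k=6$, so $\mathbf d=1^23^25^2$ and $\sigma=18$ |
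| $(3,4)$ | 8 | 0 | the left side of (11) is at least 63 and the right side is 48 |

This completes the proof. ∎
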